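\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A short proof of Hu's theorem on supersingular representations of $\GL_2(\Q_{p^f})$}
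\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $p\geq 3$. Hu showed that a representation of $\GL_2(\Q_{p^f})$ built from a generic diagram of Breuil and Pa\v{s}k\=unas need not be determined by the diagram, may have more invariants under the first congruence subgroup than the diagram prescribes, and need not be semisimple when the Galois representation is split. We give a short proof of the three statements. It rests on an action of $\GL_2(\Z_{p^f})$ on a polynomial ring in three variables.

\tableofcontents

\section{Introduction}

Let $p\geq3$ be a prime, $F=\Q_{p^f}$ the unramified extension of $\Q_p$ of degree $f$, and $\cO$ its ring of integers. Put
\[G=\GL_2(F),\qquad K=\GL_2(\cO),\qquad \F=\overline{\F}_p.\]
In extending Serre's conjecture \cite{Se} to totally real fields, Buzzard, Diamond and Jarvis \cite{BDJ} attached to a continuous $\rho:\Gal(\overline{\Q}_p/F)\to\GL_2(\F)$ a finite set $\cD(\rho)$ of irreducible representations of $K$, the \emph{Diamond weights}. It should describe the $K$-socle of a representation of $G$ of global origin. Breuil and Pa\v{s}k\=unas \cite{BP} constructed representations with this socle by local means.

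Let $Z$ be the centre of $G$, $I\subset K$ the upper Iwahori subgroup, $I_1$ its pro-$p$ radical, $N$ its normalizer in $G$, and $K_1=1+p\mathrm M_2(\cO)$. Throughout, $\rho$ is semisimple and generic, and $p$ acts trivially on $\det\rho$. The construction starts from a diagram $D(\rho,r)=(D_0,D_1,r)$, on which $p\in Z$ acts trivially. Here $D_0=D_0(\rho)$ is the largest representation of $K/K_1$ with socle $\bigoplus_{\sigma\in\cD(\rho)}\sigma$ in which every Diamond weight occurs only once, $D_1$ is a representation of $N$, and $r$ is an $I$-equivariant identification of $D_1$ with $D_0^{I_1}$. A smooth admissible representation $\pi$ of $G$ is \emph{associated with} $D(\rho,r)$ if
\begin{itemize}
\item[--] $\soc_K\pi=\soc_KD_0$;
\item[--] $D(\rho,r)$ embeds in the diagram $(\pi^{K_1},\pi^{I_1},\mathrm{can})$;
\item[--] $D_1$ generates $\pi$.
\end{itemize}
Three questions arise.
\begin{itemize}
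\item[(Q1)] Does $D(\rho,r)$ determine $\pi$ up to isomorphism?
\item[(Q2)] Must $\pi^{K_1}$ be equal to $D_0$?
\item[(Q3)] For split $\rho$ the diagram is a direct sum of $f+1$ subdiagrams. Must $\pi$ decompose accordingly?
\end{itemize}
The answers are positive for $f=1$ \cite{BP}. Hu \cite{Hu} proved that they are negative in general.

\begin{theorem}[Hu]\label{main}
Let $D(\rho,r)$ be any of the diagrams attached to $\rho$.

(i) If $f\geq3$ is odd and $\rho$ is irreducible, then two non-isomorphic supersingular representations are associated with $D(\rho,r)$.

(ii) If $f=2$ and $\rho$ is irreducible, then some supersingular representation $\pi$ associated with $D(\rho,r)$ satisfies $D_0\subsetneq\pi^{K_1}$.

(iii) If $f\geq4$ is even and $\rho$ is reducible and split, then some representation associated with $D(\rho,r)$ is not semisimple.
\end{theorem}

We give a simpler proof (Theorems \ref{thm-i}, \ref{thm-iii} and \ref{thm-ii}), valid for all $p\geq3$ and all generic $\rho$. As in \cite{Hu}, we change the action of $N$ on an injective envelope of $D_0$, and the problem is to detect the change. Hu does this by determining the submodules and socle filtrations of representations induced from $I$ to $K$, and by comparing the positions of weights in $D_0$. We replace this analysis by an action of $K$ on a polynomial ring $\F[x,y,\Delta]$, whose homogeneous pieces map to the induced representations. For $f\geq3$ the proof then reduces to one observation: binary forms of degree less than $p^f$ cannot fill a principal series, which has dimension $p^f+1$. For $f=2$ a single differential operator on the ring produces the relation we need, and a computation with $K_1$ shows that it can be written inside $\pi$.

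We use no result of \cite{Hu}, but several choices come from it: the conjugation of the action of $N$ by an $I$-automorphism \cite[\S4.1]{Hu}, the weight used for $f\geq3$ \cite[\S4.2]{Hu}, and the vectors $v$ and $\xi$ of \S\ref{sec-f2}, which correspond to $v_1$ and $v_\omega$ in \cite[\S4.3]{Hu}. From \cite{BP} we take the structure of principal series of $\GL_2(\F_{p^f})$ and the basic facts on the diagrams, all stated below. Our ring sits inside the reduction of the first $p$-jet ring of the plane in the sense of Buium \cite{Bu}, and the differential operator is an analogue of Bol's \cite{Bol}. Differential operators on symmetric powers are used for $\GL_2(\F_{p^f})$ in \cite{GJ}, and Witt coordinates on induced representations in \cite[\S18]{BP}, \cite{Hu} and \cite{SW}. The operators $Y_j$ come from \cite{BHHMS}.

\medskip
We fix some notation. We assume $f\geq2$, put $q=p^f$ and embed $\F_q$ in $\F$. A bar denotes reduction modulo $p$, $[\lambda]$ is the Teichm\"uller lift of $\lambda\in\F_q$, and $\varphi$ is the Frobenius of $\cO$. Put
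\[\Pi=\smatr01p0,\qquad w=\smatr0110,\qquad u(z)=\smatr1z01,\qquad U^+=u(\cO),\]
and let $\cH$ be the group of diagonal matrices with Teichm\"uller entries. All representations are smooth and over $\F$. The \emph{character} of a vector means its $\cH$-eigencharacter, and we identify characters of $\cH$ and of $I$. We write $\chi^s=\chi(\Pi\cdot\Pi^{-1})$, and $\alpha$ for the character $\smatr ab{pc}d\mapsto\bar a/\bar d$. The symbol $\Ind$ means $\Ind_I^K$. If $M$ is a representation of $I$, then $\Pi(M)$ is its conjugate by $\Pi$, and $[g,m]\in\Ind M$ is the translate of $m\in M$ by $g\in K$. Finally $\one_J$ is the indicator function of a set $J$.

\section{Combinatorics of $K$-representations}

\subsection{Reminders and complements}

A \emph{weight} is an irreducible representation of $K$. It has the form $\bigotimes_j(\Sym^{s_j}\F^2)^{\mathrm{Fr}^j}\otimes\eta\circ\det$ with $0\leq s_j\leq p-1$. We call the $s_j$ its \emph{digits}. Its $I_1$-invariants form a line, on which $I$ acts by the \emph{highest character} $g\mapsto\bar a^{\sum s_jp^j}\eta(\det g)$. A character $\chi\neq\chi^s$ is the highest character of a unique weight, and so also has digits $s_j$.

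For such a $\chi$ and for $J\subset\Z/f\Z$, put
\[t_j=\begin{cases}s_j-\one_J(j-1)&\text{if }j\notin J,\\ p-2-s_j+\one_J(j-1)&\text{if }j\in J,\end{cases}
\qquad i(J)=\sum_{j\in J}(p-1-t_j)p^j,\]
where exponents $j$ are taken in $\{0,\dots,f-1\}$. Then
\begin{equation}\label{eq-iJ}
2i(J)=\sum_j(s_j-t_j)p^j+\one_J(f-1)(q-1).
\end{equation}
Let $\sigma_J(\chi)$ be the weight with digits $t_j$ and highest character $\chi\alpha^{-i(J)}$, or $0$ if some $t_j$ is negative. For $i\geq0$ put
\[S_i=\sum_{\lambda\in\F_q}\lambda^i\,u([\lambda])w\in\F[K]\qquad(0^0=1).\]
It sends vectors of character $\psi$ to vectors of character $\psi^s\alpha^{-i}$.

\begin{lemma}[{\cite[Lemma 2.2, Theorem 2.4, Lemma 2.7]{BP}}]\label{lem-PS}
Let $\chi\neq\chi^s$ and $e=[1,1]\in\Ind\chi^s$.

(i) $\Ind\chi^s$ and $\Ind\chi$ are multiplicity free, and their constituents are the nonzero $\sigma_J(\chi)$. The subrepresentation $U_J\subset\Ind\chi^s$ with cosocle $\sigma_J(\chi)$ has as constituents the nonzero $\sigma_{J'}(\chi)$ with $J'\subset J$.

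(ii) The vectors $S_ie$, where $i=\sum i_jp^j$ satisfies $p-1-t_j\leq i_j\leq p-1$ for $j\in J$ and $0\leq i_j\leq t_j$ for $j\notin J$, lie in $U_J$ and map to a basis of $\sigma_J(\chi)$. The one exception is that, for $J=\emptyset$ and $i=\sum s_jp^j$, a nonzero multiple of $e$ must be added to $S_ie$. The image of $S_{i(J)}e$ is $I_1$-invariant.
\end{lemma}

When $\chi=\chi^s$, the constituents of $\Ind\chi$ have dimensions $1$ and $q$ \cite[Lemma 2.3]{BP}.

For $f=2$ we shall also use the elements $Y_j=\sum_{\lambda\neq0}\lambda^{-p^j}u([\lambda])$, $j\in\Z/2\Z$, and write $Y^{(i_0,i_1)}=Y_0^{i_0}Y_1^{i_1}$. They have the following standard properties (see \cite[\S3.2.2]{BHHMS}).
\begin{itemize}
\item[--] $\F[[U^+]]=\F[[Y_0,Y_1]]$, and $u(z)\equiv1-\bar zY_0-\bar z^pY_1$ modulo $(Y_0,Y_1)^2$.
\item[--] $Y_j$ multiplies characters by $\alpha^{p^j}$, and $w\Pi\,Y_j=Y_{j-1}^p\,w\Pi$.
\item[--] In $\F[K/K_1]$ we have $Y_j^p=0$, and for $i=i_0+pi_1<q-1$ with $0\leq i_j\leq p-1$,
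\begin{equation}\label{eq-SY}
S_i\in\F^\times\, Y^{(p-1-i_0,\,p-1-i_1)}w.
\end{equation}
\end{itemize}

\subsection{The structure of $R_\delta^n$}

Let $\cA=\cO[x,y,x',y']$, and put $\tilde x=x^p+px'$ and $\tilde y=y^p+py'$. Let $g=\smatr abcd\in K$ act on $\cA[1/p]=F[x,y,\tilde x,\tilde y]$ by the linear substitutions $(x,y)\mapsto(x,y)g$ and $(\tilde x,\tilde y)\mapsto(\tilde x,\tilde y)\varphi(g)$. Then
\begin{equation}\label{eq-jet}
gx'=\varphi(a)x'+\varphi(c)y'+\frac{\varphi(a)x^p+\varphi(c)y^p-(ax+cy)^p}{p},
\end{equation}
and similarly for $y'$, with $(b,d)$ in place of $(a,c)$. So $K$ preserves $\cA$. In $\cA\otimes_\cO\F$ define
\[\Delta=y^px'-x^py',\qquad R=\F[x,y,\Delta].\]
The ring $R$ is a polynomial ring, which we grade by $\deg x=\deg y=1$ and $\deg\Delta=2p$. From \eqref{eq-jet} we read off that
\begin{equation}\label{eq-Delta}
g\Delta=\overline{\det g}^{\,p}\,\Delta+P_g(x,y),
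\end{equation}
where $P_g$ is a form of degree $2p$, and that
\begin{itemize}
\item[(a)] if $g\in K_1$, then $P_g$ is a quadratic form in $x^p,y^p$;
\item[(b)] if $g=\smatr ab{pc}d\in I$, then $P_g\equiv(\bar c\bar d)^py^{2p}$ modulo $x$.
\end{itemize}

Suppose that $\chi(g)=\bar a^\delta\eta(\det g)$ for an integer $\delta\geq0$. Let $R^n_\delta(\chi)$ be the space of elements of $R$ that are homogeneous of degree $\delta$ and have degree at most $n$ in $\Delta$, with the action of $K$ twisted by $\eta\circ\det$. Put $\Sym^\delta(\chi)=R^0_\delta(\chi)$. By \eqref{eq-Delta}, the $m$-th \emph{layer} is
\[R^m_\delta(\chi)/R^{m-1}_\delta(\chi)\cong\Sym^{\delta-2pm}(\chi\alpha^{-pm})\qquad(2pm\leq\delta).\]
Let $E(\chi,n)$ be the space of polynomials in $T$ of degree at most $n$, on which $I$ acts by
\[\smatr ab{pc}d\cdot Q(T)=\chi\Bigl(\smatr ab{pc}d\Bigr)\,Q\bigl((\bar d/\bar a)^pT+(\bar b/\bar a)^p\bigr).\]
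This action is trivial on $K_1$. If $pn\leq\delta$, then $T^m\mapsto x^{\delta-pm}y^{pm}$ embeds $E(\chi,n)$ in $\Sym^\delta(\chi)$. For $n\leq p-1$ the $U^+$-invariants of $E(\chi,n)$ are the constants.

\begin{lemma}\label{lem-ev}
Put $\res(P)=P(0,1,T)$. The formula $\ev(P)=\sum_{g\in K/I}[g,\Pi(\res(g^{-1}P))]$ defines a $K$-map
\[\ev:R^n_\delta(\chi)\longrightarrow\Ind\Pi(E(\chi,n)),\]
compatible with the filtrations by $n$. On a layer $\Sym^{\delta'}(\psi)$ it induces a map to $\Ind\psi^s$ with the following properties.

(i) It sends $x^{\delta'-i}y^i$ to $\pm S_ie$ for $i<\delta'$.

(ii) It is injective if $\delta'\leq q$. If $\delta'>q$ it is surjective, with kernel $\Sym^{\delta'-q-1}(\psi\alpha^{-1})$.
\end{lemma}

\begin{proof}
For $g=\smatr ab{pc}d$, property (b) and homogeneity give
\[\res(gP)(T)=\chi^s(g)\,\res(P)\bigl((\bar a/\bar d)^pT+(\bar c/\bar d)^p\bigr).\]
As $\Pi^{-1}g\Pi=\smatr dc{pb}a$, this says that $\res$ is an $I$-map to $\Pi(E(\chi,n))$, and $\ev$ is its adjoint. On a layer, the terms $g=1$ and $g=u([\lambda])w$ evaluate a form at $(0,1)$ and, up to a fixed sign, at $(1,-\lambda)$. This gives (i). It also shows that the kernel consists of the multiples of $x^qy-xy^q$, on which $K$ acts by the determinant. Counting dimensions gives (ii).
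\end{proof}

If $\Omega$ is a representation of $G$ and $\iota:E(\chi,n)\to\Omega$ is an $I$-map, we obtain a $K$-map
\[\Phi_\iota:R_\delta^n(\chi)\longrightarrow\Omega,\qquad\Phi_\iota(P)=\sum_{g\in K/I}g\,\Pi\,\iota(\res(g^{-1}P)).\]

The partial derivatives $\partial_x,\partial_y$ of $F[x,y,\tilde x,\tilde y]$ preserve $\cA$, because $\partial_xx'=-x^{p-1}$ and $\partial_yy'=-y^{p-1}$. They induce commuting derivations of $R$, with
\[\partial_x\Delta=-x^{p-1}y^p,\qquad\partial_y\Delta=x^py^{p-1}.\]
In particular Euler's identity $x\partial_xP+y\partial_yP=(\deg P)P$ holds in $R$.

\begin{lemma}\label{lem-Bol}
Let $1\leq k\leq p-1$, $\delta\geq2k$ and $\delta\equiv k-1\pmod p$. Then $\fB P=x^{-k}\partial_y^kP$ defines a $K$-map $\fB:R^n_\delta(\chi)\to R^n_{\delta-2k}(\chi\alpha^{-k})$.
\end{lemma}

\begin{proof}
The derivatives of $P$ of order $k-1$ have degree divisible by $p$. Euler's identity applied to them gives $\partial_x^i\partial_y^{k-i}P=(-y/x)^i\partial_y^kP$ for $0\leq i\leq k$. The case $i=k$ shows that $x^k$ divides $\partial_y^kP$. Now let $g=\smatr abcd$ act on the untwisted ring. By the chain rule,
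\[\partial_y^k(gP)=g\bigl((\bar c\partial_x+\bar d\partial_y)^kP\bigr)=g\bigl((\bar dx-\bar cy)^k\,\fB P\bigr)=\overline{\det g}^{\,k}x^k\,g(\fB P).\qedhere\]
\end{proof}

\section{Combinatorics of generic Diamond diagrams}

\subsection{Generic Diamond diagrams}

We recall the description of $\cD(\rho)$ from \cite[\S11]{BP}. The restriction of $\rho$ to inertia is given by a character $\eta$ and integers $r_0,\dots,r_{f-1}$. Genericity implies $0\leq r_j\leq p-3$, except that $1\leq r_0\leq p-2$ when $\rho$ is irreducible. Put $\varepsilon_j=1$, except that $\varepsilon_0=-1$ when $\rho$ is irreducible. For $\mathcal S\subset\Z/f\Z$ let $\sigma(\mathcal S)$ be the weight with digits
\[\lambda_j=\begin{cases}r_j+\varepsilon_j\one_{\mathcal S}(j)&\text{if }j+1\notin\mathcal S,\\ p-2-r_j-\varepsilon_j\one_{\mathcal S}(j)&\text{if }j+1\in\mathcal S,\end{cases}\]
and twist $\det^{e(\mathcal S)}\eta$, where $2e(\mathcal S)=\sum_j(r_j-\lambda_j)p^j+\one_{\mathcal S}(0)(q-1)$. The $\sigma(\mathcal S)$ are the $2^f$ Diamond weights \cite[Lemmas 11.2, 11.4]{BP}. Put $\ell(\sigma(\mathcal S))=|\mathcal S|$.

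Fix $D(\rho,r)$ from now on. An \emph{envelope} is an admissible representation $\Omega$ of $G$, trivial on $p\in Z$, which contains the diagram and whose restriction to $K$ is an injective envelope of $D_0$. It is then also injective as a representation of $I$. Let $\pi(\Omega)\subset\Omega$ be the subrepresentation generated by $D_1$.

\begin{theorem}[Breuil--Pa\v{s}k\=unas]\label{thm-BP}
(i) Envelopes exist. If $\rho$ is split, there is one of the form $\bigoplus_{\ell=0}^f\Omega_\ell$, where $\Omega_\ell$ is $G$-stable and has $K$-socle $\bigoplus_{\ell(\sigma)=\ell}\sigma$.

(ii) For every envelope $\Omega$, the representation $\pi(\Omega)$ contains $D_0$, and so is associated with $D(\rho,r)$. If $\rho$ is irreducible, then $\pi(\Omega)$ is irreducible and supersingular.
\end{theorem}

\begin{proof}
For (i), apply \cite[Theorem 9.8, Corollary 9.11]{BP} to the diagram, or to each of the summands given by \cite[Theorem 15.4]{BP}. For (ii), see \cite[Lemma 19.7, Theorems 19.8 and 19.10]{BP}.
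\end{proof}

\subsection{Two combinatorial results}

\begin{lemma}\label{lem-cube}
In cases (i) and (iii) of Theorem \ref{main} there is a character $\chi$, with digits $1\leq s_j\leq p-2$, such that the Diamond weights are the $\sigma_J(\chi)$. Moreover $\ell(\sigma_J(\chi))\equiv\ell(\sigma_\emptyset(\chi))+|J|\pmod2$.
\end{lemma}

\begin{proof}
Take $\mathcal S_0=\{0,1,3,\dots,f-2\}$ in case (i) and $\mathcal S_0=\{0,2,\dots,f-2\}$ in case (iii). Let $\chi$ be the highest character of $\sigma(\mathcal S_0)$. Its digits are, respectively,
\[(p-1-r_0,\ r_1+1,\ p-2-r_2,\ \dots,\ p-2-r_{f-1})\quad\text{and}\quad(r_0+1,\ p-2-r_1,\ \dots,\ p-2-r_{f-1}).\]
They lie between $1$ and $p-2$. Let $\mathcal S$ be the symmetric difference of $\mathcal S_0$ and $J+1$. Changing the membership of $j$ in $\mathcal S_0$ lowers the $j$-th digit by $1$. Changing the membership of $j+1$ then applies $t\mapsto p-2-t$ to that digit. So $\sigma(\mathcal S)$ has the digits $t_j$, and $e(\mathcal S)-e(\mathcal S_0)\equiv i(J)\pmod{q-1}$ by \eqref{eq-iJ}. Hence $\sigma(\mathcal S)=\sigma_J(\chi)$.
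\end{proof}

Now let $f=2$ and let $\rho$ be irreducible. Let $\sigma_1,\dots,\sigma_4$ be the Diamond weights for $\mathcal S=\emptyset,\{0\},\{0,1\},\{1\}$, with indices taken modulo $4$, and let $\chi_i$ be their highest characters. Write $\langle\nu_0,\nu_1\rangle$ for the character $\chi_1\alpha^{-\nu_0-p\nu_1}$. The formulas above give the following table.
\[\begin{array}{c|c|c|c}
i&\text{digits of }\sigma_i&\chi_i&\chi_i^s\\ \hline
1&(r_0,\ r_1)&\langle0,0\rangle&\langle r_0,r_1\rangle\\
2&(r_0-1,\ p-2-r_1)&\langle0,r_1+1\rangle&\langle r_0-1,p-1\rangle\\
3&(p-1-r_0,\ p-3-r_1)&\langle r_0,r_1+1\rangle&\langle p-1,p-2\rangle\\
4&(p-2-r_0,\ r_1+1)&\langle r_0,p-1\rangle&\langle p-1,r_1\rangle
\end{array}\]
These eight characters are distinct, and we call them \emph{good}. We have $\sigma_{i+1}=\sigma_{\{1\}}(\chi_i)$ for odd $i$ and $\sigma_{i+1}=\sigma_{\{0\}}(\chi_i)$ for even $i$.

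Let $e_i$ span $\sigma_i^{I_1}\subset D_1$. Put $e_i'=\Pi e_i\in D_1$ and $V_i=\langle K\cdot e_i'\rangle\subset D_0$. Define pairs of exponents, ordered componentwise, as follows.
\[\begin{array}{c|c|c}
i&\beta_i&\gamma_i\\ \hline
1&(p-1,\ p-2-r_1)&(p-1-r_0,\ p-1-r_1)\\
2&(p-1-r_0,\ p-1)&(p-r_0,\ r_1+1)\\
3&(p-1,\ r_1+1)&(r_0,\ r_1+2)\\
4&(r_0,\ p-1)&(r_0+1,\ p-2-r_1)
\end{array}\]

\begin{lemma}\label{lem-f2}
(i) If $\Ind\psi$ has a Diamond constituent, then $\psi$ is good. In particular every character of $\Omega^{I_1}$ is good, for any envelope $\Omega$. The Diamond constituents of $\Ind\chi_i$ are $\sigma_i$ and $\sigma_{i+1}$.

(ii) $V_i$ has socle $\sigma_{i+1}$. The vector $Y^\bi we_i'$ is nonzero exactly when $\bi\leq\beta_i$ or $\bi\leq\gamma_i$, and the nonzero ones form a basis of $V_i$. Moreover
\[Y^{\beta_i}we_i'\in\F^\times e_{i+1},\qquad Y^{\gamma_i}we_i'\in\F^\times e_i',\qquad Y_0^{p-1}we_i=Y_1^{p-1}we_i=0.\]
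\end{lemma}

\begin{proof}
(i) The weight $\sigma_i$ has dimension different from $1$ and $q$. It therefore occurs in $\Ind\psi$ only as some $\sigma_J(\psi)$, and $\psi$ is then determined by $J$. So there are at most four such $\psi$, and we know four: $\chi_i,\chi_i^s,\chi_{i-1},\chi_{i-1}^s$. The assertion on $\Omega^{I_1}$ follows by Frobenius reciprocity.

(ii) $V_i$ is a quotient of $\Ind\chi_i^s$. It is a proper quotient, because $\sigma_{i+1}$ occurs in $D_0$ only in the socle. Its socle consists of Diamond weights, so by (i) and Lemma \ref{lem-PS}(i) its constituents are $\sigma_{i+1}$ and the cosocle $\sigma_{\{0,1\}}(\chi_i)$. The statements on $Y^\bi we_i'$ now translate Lemma \ref{lem-PS}(ii) by means of \eqref{eq-SY} and $w=S_0-S_{q-1}$. The same translation for the cosocle $\sigma_i$ of $\Ind\chi_i$ gives the last equalities, since the digits of $\sigma_i$ are at most $p-2$.
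\end{proof}

\section{Constructions of supersingular representations}

\subsection{Preliminaries}

Let $\Omega$ be an envelope and $M\subset\Omega$ an $I$-stable subspace. Call a linear map $\theta:M\to\Omega$ \emph{twisted} if $\theta(gm)=\Pi g\Pi^{-1}\theta(m)$ for all $g\in I$.

\begin{lemma}\label{lem-change}
Suppose that $M\supset\Omega^{I_1}$, that $\theta$ is twisted, and that $\theta(m)=\Pi m$ whenever $\theta(m)\in M$. Then there is an envelope $\Omega^\theta$, equal to $\Omega$ as a representation of $KZ$, in which $\Pi$ acts on $M$ by $\theta$.
\end{lemma}

\begin{proof}
By hypothesis, $m+\theta(m')\mapsto m+\Pi m'$ is a well-defined $I$-map $M+\theta(M)\to\Omega$. Extend it to an $I$-endomorphism $\gamma$ of $\Omega$. It is the identity on $\Omega^{I_1}$, hence injective, hence bijective because $\Omega$ is admissible. Conjugate the action of $N$ by $\gamma$, so that $\Pi$ now acts by $\gamma^{-1}\Pi\gamma$. This operator equals $\theta$ on $M$, and the action of $IZ$ is unchanged. The actions of $KZ$ and $N$ therefore glue to an action of $G$ \cite[Corollary 5.18]{Pa}. Finally $\theta$ preserves $\Omega^{I_1}$, so $\theta=\Pi$ on $D_1$ and $\Omega^\theta$ contains the diagram.
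\end{proof}

\subsection{The cases $f\geq3$}

Assume that we are in case (i) or (iii) of Theorem \ref{main}. Take $\chi$ as in Lemma \ref{lem-cube}, and put
\[\sigma=\sigma_\emptyset(\chi)\subset D_0,\qquad\delta=\sum_js_jp^j<q,\qquad n=s_1,\qquad R^m=R^m_\delta(\chi).\]
Realize $\sigma$ as the subrepresentation of $\Sym^\delta(\chi)$ generated by $x^\delta$. It contains $x^{\delta-pm}y^{pm}$ for $m\leq n$, so we have an embedding $\iota:E(\chi,n)\hookrightarrow\sigma$. For each envelope, $\Phi_\iota$ takes values in the $G$-subrepresentation generated by $\sigma$.

Fix an envelope with a $G$-stable decomposition $\Omega=\Omega'\oplus\Omega''$ such that $\sigma\subset\Omega'$. In case (i) we take $\Omega''=0$. In case (iii) we take $\Omega'=\Omega_{\ell(\sigma)}$ and $\Omega''=\bigoplus_{\ell\neq\ell(\sigma)}\Omega_\ell$.

\begin{prop}\label{prop-free}
Let $\Psi:R^n\to\Omega$ be any $K$-map that vanishes on $R^0$. There is an envelope $\Omega^\theta$ in which $\Omega''$ is $G$-stable and $\Phi_\iota=\Psi$.
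\end{prop}

\begin{proof}
Consider the map $\Ind\chi^s\to D_0$ that sends $e$ to $\Pi\iota(1)$. The cosocle of $\Ind\chi^s$ is a Diamond weight, and so occurs in $D_0$ only in the socle. The image is therefore irreducible, and the kernel is the unique maximal subrepresentation. This kernel contains $\ev(R^0)$, since
\[\dim R^0=\delta+1<q+1=\dim\Ind\chi^s.\]
By Lemma \ref{lem-ev}(ii), $\ev$ is injective on every layer of $R^n$. Hence it is injective, and $\ev(R^n)\cap\Ind\chi^s=\ev(R^0)$. So the map above and $\Psi\circ\ev^{-1}$ glue. As $\Omega$ is injective, they extend to a $K$-map $\Theta:\Ind\Pi(E(\chi,n))\to\Omega$.

Let $E=\iota(E(\chi,n))$, $B=\Omega^{I_1}+\Omega''$ and $M=B+E$. Define $\theta=\Pi$ on $B$ and $\theta(\iota Q)=\Theta([1,\Pi(Q)])$ on $E$. The two definitions agree on $B\cap E=\F\iota(1)$, and $\theta$ is twisted.

We check the hypothesis of Lemma \ref{lem-change}. As $\theta(B)=B$, it is enough to consider $m\in E$ with $\theta(m)\in M$. Let $\theta':E\to\Omega'$ be $\theta$ followed by the projection. It is injective, being nonzero on the socle of $E$. The vector $\theta'(m)$ lies in $\Omega^{I_1}+E$, so it is fixed by $K_1$. Thus $m$ is fixed by $\Pi^{-1}K_1\Pi\supset U^+$, which gives $m\in\F\iota(1)$ and $\theta(m)=\Pi m$. In the resulting envelope $\Omega^\theta$ we have $\Phi_\iota=\Theta\circ\ev=\Psi$, and the action on $\Omega''$ is unchanged.
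\end{proof}

\begin{lemma}\label{lem-top}
The layer $R^n/R^{n-1}$ has $\sigma_{\{0,1\}}(\chi)$ as a constituent. If $f\geq4$, it also has $\sigma_{\{0,1,2\}}(\chi)$ as a constituent.
\end{lemma}

\begin{proof}
The layer is $\Sym^{\delta'}(\psi)$, where $\psi=\chi\alpha^{-ps_1}$ and $\delta'=\delta-2ps_1$. Since $f\geq3$ and $s_2\geq1$, the integer $\delta'$ is positive, with digits $(s_0,\ p-s_1,\ s_2-1,\ s_3,\dots,s_{f-1})$. By Lemmas \ref{lem-ev}(i) and \ref{lem-PS}(ii), the layer has the constituent $\sigma_J(\psi)$ whenever the integer $i(J)$, computed for $\psi$, is less than $\delta'$. For $J=\{0\}$ this integer is $s_0+1<\delta'$. For $f\geq4$ and $J=\{0,2\}$ it is $s_0+1+p^2s_2<p^3\leq\delta'$. Comparing digits and highest characters, we find $\sigma_{\{0\}}(\psi)=\sigma_{\{0,1\}}(\chi)$ and $\sigma_{\{0,2\}}(\psi)=\sigma_{\{0,1,2\}}(\chi)$.
\end{proof}

\begin{theorem}\label{thm-i}
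In case (i), two non-isomorphic supersingular representations are associated with $D(\rho,r)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-top} and the injectivity of $\Omega$, there is a nonzero $K$-map $R^n/R^{n-1}\to\Omega$. Proposition \ref{prop-free} therefore gives envelopes $\Omega^{(0)}$ and $\Omega^{(1)}$, with $\Phi_\iota=0$ in the first and $\Phi_\iota\neq0$ in the second. An isomorphism $\pi(\Omega^{(0)})\to\pi(\Omega^{(1)})$ would act on $\sigma$ by a nonzero scalar, since $\sigma$ occurs once in the socle. It would then carry one map $\Phi_\iota$ to a nonzero multiple of the other, which is impossible. Both representations are supersingular and associated with $D(\rho,r)$ by Theorem \ref{thm-BP}.
\end{proof}

\begin{theorem}\label{thm-iii}
In case (iii), some representation associated with $D(\rho,r)$ is not semisimple.
\end{theorem}

\begin{proof}
The weight $\sigma_{\{0,1,2\}}(\chi)$ lies in $\Omega''$, by the parity statement of Lemma \ref{lem-cube}. So Lemma \ref{lem-top} gives a nonzero $K$-map $\Psi:R^n/R^{n-1}\to\Omega''$. Apply Proposition \ref{prop-free} and put $\pi=\pi(\Omega^\theta)$. The subrepresentation of $\pi$ generated by $\sigma$ contains the image of $\Psi$, so it meets the subrepresentation $\pi\cap\Omega''$. But a $G$-stable complement of $\pi\cap\Omega''$ would contain $\sigma$, because $\Hom_K(\sigma,\Omega'')=0$. Hence there is no such complement.
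\end{proof}

\subsection{The case $f=2$ and $\rho$ irreducible}\label{sec-f2}

Fix an envelope $\Omega$, and put $\pi=\pi(\Omega)$ and $n=p-2-r_1$, so that $1\leq n\leq p-2$. Consider the vectors of $D_0$
\[v=Y^{(p-1-r_0,\,r_1+1)}we_2',\qquad v'=Y_0^{r_0+1}we_4'.\]
By Lemma \ref{lem-f2}, $v$ has character $\chi_4$ and
\begin{equation}\label{eq-v}
Y_1^nv\in\F^\times e_3,\qquad Y_0v\in\F^\times e_2',\qquad Y_1^nv'\in\F^\times e_4',\qquad Y_0v'=0.
\end{equation}
Put
\[C=V_1+V_3+V_4+\langle I\cdot Y_1v\rangle\subset D_0,\qquad L=\Omega^{K_1}+\langle K\cdot\Pi C\rangle.\]
We shall express $S_{p-1-r_0}\Pi v$ modulo $L$ without using the action of $\Pi$ on $v$, and then change that action.

\subsubsection{The relation}

On $E(\psi,m)$ with $m\leq p-1$, the operator $Y_0$ is zero and $Y_1=-d/dT$. By \eqref{eq-v} it follows that $\langle I\cdot Y_1v\rangle\cong E(\chi_3,n-1)$ and $\langle I\cdot v'\rangle\cong E(\chi_4^s,n)$. As $\Omega$ is injective, these isomorphisms extend to $I$-maps
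\[\iota:E(\chi_3,n+1)\to\Omega,\qquad\iota':E(\chi_4^s,n+1)\to\Omega.\]
Let $\tilde v\in\F\,\iota(T^n)$ and $\tilde v'\in\F\,\iota'(T^{n+1})$ be normalized by $Y_1\tilde v=Y_1v$ and $Y_1\tilde v'=v'$. Both vectors are fixed by $K_1$ and killed by $Y_0$. They need not lie in $\pi$.

\begin{prop}\label{prop-rel}
There is $\mu\in\F$ such that $S_{p-1-r_0}\Pi\tilde v-\mu S_0\Pi\tilde v'\in L$.
\end{prop}

\begin{proof}
Put $k=r_0+1$ and $\delta=r_0+p(2p-2-r_1)$. Then $q<\delta<2q$, and $\delta-(q-1)$ has the digits $(r_0+1,p-2-r_1)$ of $\chi_4^s$. Write $R^m=R^m_\delta(\chi_4^s)$. As $\chi_4^s\alpha^{-k}=\chi_3$, Lemma \ref{lem-Bol} gives two $K$-maps
\[\Phi_\iota\circ\fB,\ \Phi_{\iota'}:R^{n+1}\longrightarrow\Omega.\]
By Lemma \ref{lem-ev}(ii), the constituents of the $m$-th layer, counted with multiplicity, are among those of
\[\Ind\langle p-1,r_1+m\rangle\oplus\Ind\langle0,r_1+m+1\rangle.\]

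For $m=0$ these two characters are $\chi_4^s$ and $\chi_2$. So $\sigma_4$ occurs once in $R^0$, and $\dim\Hom_K(R^0,V_3)\leq1$ because $V_3$ has socle $\sigma_4$. Now $\Phi_\iota\fB$ maps $R^0$ into $\langle K\cdot\Pi e_3\rangle=V_3$, and $\Phi_{\iota'}$ maps $R^0$ onto $\langle K\cdot\Pi e_4'\rangle=\sigma_4\subset V_3$. Hence, for some $\mu_0\in\F$, the map $\Phi=\Phi_\iota\fB-\mu_0\Phi_{\iota'}$ kills $R^0$.

For $0<m<n$ neither character is good, so the $m$-th layer has no Diamond constituent. The $n$-th layer is $\Sym^{r_0+p(r_1+2)}(\chi_3^s)$. Let $W$ be its subspace spanned by the products of forms of degree $r_0$ in $x,y$ with forms of degree $r_1+2$ in $x^p,y^p$. This is a weight with highest character $\chi_3^s$, so it is not a Diamond weight. The socle of $\Omega$ consists of Diamond weights, and therefore $\Phi$ kills $\Delta^nW+R^{n-1}$.

Take $P=\Delta^{n+1}x^{r_0+pr_1}\in R^{n+1}$. For $g\in K_1$, \eqref{eq-Delta} and property (a) give $(g-1)P\in\Delta^nW+R^{n-1}$. Hence $\Phi(P)\in\Omega^{K_1}$. Modulo terms of lower degree in $\Delta$,
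\[\fB P\equiv(n+1)(p-1)(p-2)\cdots(p-k+1)\,\Delta^nx^{p-1+pr_1}y^{p-1-r_0},\]
and the coefficient is nonzero. Since $C$ contains $\iota(E(\chi_3,n-1))$ and $\iota'(E(\chi_4^s,n))$, Lemma \ref{lem-ev}(i) gives
\[\Phi_\iota(\fB P)\in\F^\times S_{p-1-r_0}\Pi\tilde v+L,\qquad\Phi_{\iota'}(P)\in\F\,S_0\Pi\tilde v'+L.\]
The proposition follows.
\end{proof}

\subsubsection{The vector $\xi$}

We now replace $\tilde v$ and $\tilde v'$ by vectors of $\pi$. In this subsection $g=1+p\smatr abcd$ is an arbitrary element of $K_1$, and $\kappa,\kappa'$ denote scalars independent of $g$, which may change from line to line.

We have $\Pi^{-1}g\Pi\in u(c)K_1$. So if $m\in\Omega^{K_1}$ and $Y_0m,Y_1m\in\Omega^{I_1}$, then
\begin{equation}\label{eq-A}
(g-1)\Pi m=-\bar c\,\Pi Y_0m-\bar c^{\,p}\,\Pi Y_1m.
\end{equation}
Replacing $g$ by $(u([\lambda])w)^{-1}g\,u([\lambda])w$ changes $\bar c$ into $\bar b+\lambda(\bar a-\bar d)-\lambda^2\bar c$, and $\bar a-\bar d$ into $\bar d-\bar a+2\lambda\bar c$. So if $m\in\Omega$ satisfies $(g-1)m=\bar c\,m_1+(\bar a-\bar d)m_2$ for all $g$, then
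\begin{equation}\label{eq-B}
(g-1)S_im=\bigl(\bar bS_i+(\bar a-\bar d)S_{i+1}-\bar cS_{i+2}\bigr)m_1+\bigl((\bar d-\bar a)S_i+2\bar cS_{i+1}\bigr)m_2.
\end{equation}

\begin{lemma}\label{lem-v}
The vector $S_{p-1-r_0}\Pi(v-\tilde v)$ is fixed by $K_1$.
\end{lemma}

\begin{proof}
We have $Y_1(v-\tilde v)=0$ and $Y_0(v-\tilde v)\in\F e_2'$. By \eqref{eq-A} and \eqref{eq-B}, $g-1$ sends the vector to a combination of the $S_ie_2$ with $i\leq p$. By \eqref{eq-SY}, each of these is obtained from $Y_0^{p-1}we_2$ or $Y_1^{p-1}we_2$ by applying a monomial. So they vanish by Lemma \ref{lem-f2}(ii).
\end{proof}

Consider the vectors of $C$
\[\eta_4=Y^{(p-2,\,r_1+1)}we_3',\qquad\eta_1=Y^{(r_0-1,\,p-1)}we_4',\qquad\eta_1'=Y^{(p-2-r_0,\,p-1-r_1)}we_1'.\]
By Lemma \ref{lem-f2}(ii) we may rescale them so that $Y_0$ sends them to $e_4$, $e_1$ and $e_1'$ respectively. They are killed by $Y_1$, except that $Y_1\eta_4\in\F^\times e_3'$ when $r_0=p-2$. In particular \eqref{eq-A} gives
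\begin{equation}\label{eq-eta}
(g-1)\Pi\eta_1=-\bar c\,e_1',\qquad(g-1)\Pi\eta_1'=-\bar c\,e_1.
\end{equation}
Define
\[\xi=Y^{(r_0+1,\,p-1)}w\Pi\eta_4\in\pi.\]

\begin{lemma}\label{lem-xi}
The vector $\xi$ has character $\chi_1$, and
\[Y_1\xi=v',\qquad(g-1)\xi=\kappa(\bar a-\bar d)e_1+\kappa'\bar c\,\eta_1,\qquad Y_0\xi\in\F\,\Pi\eta_1'.\]
\end{lemma}

\begin{proof}
We have $Y_1\xi=Y_0^{r_0+1}w\Pi Y_0\eta_4=v'$. This also gives the character of $\xi$.

By \eqref{eq-A}, $\Pi\eta_4$ is $K_1$-invariant modulo $\Omega^{K_1}$. So \eqref{eq-SY} shows that $\xi$ is a multiple of $S_{p-2-r_0}\Pi\eta_4$ modulo $\Omega^{K_1}$. The term $\bar c^{\,p}\Pi Y_1\eta_4$ of \eqref{eq-A} is present only when $r_0=p-2$. It then contributes to $(g-1)\xi$ a combination of $S_0e_3$, $S_pe_3$ and $S_{2p}e_3$, which vanish because $Y_0^{p-1}we_3=0$. For the other term we apply \eqref{eq-B} with $m_1=-e_4'$ and $m_2=0$. Lemma \ref{lem-f2}(ii) gives
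\[S_ie_4'=0\quad(i\leq p-2-r_0),\qquad S_{p-1-r_0}e_4'\in\F e_1,\qquad S_{p-r_0}e_4'\in\F\eta_1,\]
and the formula for $(g-1)\xi$ follows.

It remains to compute $Y_0\xi$. Note that
\[Y_0^{p-1-r_0}\xi=Y_1^{p-1}w\Pi Y_1\eta_4\in\F\,Y_1^{p-1}we_3=0.\]
If $r_0=p-2$ we are done. Otherwise the computation above, with $S_{p-3-r_0}$ in place of $S_{p-2-r_0}$, gives $(g-1)Y_0\xi=\kappa\bar c\,e_1$. By \eqref{eq-eta}, the vector $\omega=Y_0\xi+\kappa\Pi\eta_1'$ is fixed by $K_1$. It has character $\chi_1\alpha$. It is killed by $Y_1$ and by $Y_0^{p-2-r_0}$, because $Y_1Y_0\xi=Y_0v'=0$ and $U^+$ fixes $\Pi\eta_1'$. If $\omega\neq0$, then for some $1\leq i\leq p-2-r_0$ the vector $Y_0^{i-1}\omega$ is nonzero and $I_1$-invariant. Its character $\chi_1\alpha^i=\langle p-1-i,p-1\rangle$ is not good, which contradicts Lemma \ref{lem-f2}(i). So $\omega=0$.
\end{proof}

\begin{lemma}\label{lem-zeta}
The vector $S_0\Pi(\xi-\tilde v')$ lies in $L$.
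\end{lemma}

\begin{proof}
Put $\zeta=\xi-\tilde v'$. Then $Y_1\zeta=0$, $Y_0\zeta\in\F\,\Pi\eta_1'$ and $(g-1)\zeta=(g-1)\xi$. We can write $\Pi^{-1}g\Pi=u(c)g_1$ with $g_1\equiv1+p\smatr d*0a$ modulo $p^2$. Lemma \ref{lem-xi} therefore gives
\[(g-1)\Pi\zeta=\kappa\bar c\,\eta_1'+\kappa'(\bar a-\bar d)e_1'.\]
Apply \eqref{eq-B} with $i=0$. By \eqref{eq-SY}, all the vectors that appear lie in $Y_1^{p-1}V_1$. This space is spanned by the vectors $Y^{(p-1-i,\,p-1)}we_1'$ with $1\leq i\leq p-1$, of character $\chi_1\alpha^{-i}$. The vectors $S_0\eta_1'$, $S_1\eta_1'$ and $S_0e_1'$ have characters $\chi_1\alpha$, $\chi_1$ and $\chi_1$, so they vanish. The remaining two, $S_2\eta_1'$ and $S_1e_1'$, have character $\chi_1\alpha^{-1}$ and appear with the coefficient $\bar c$. Hence
\[(g-1)S_0\Pi\zeta=\kappa\bar c\;Y^{(p-2,\,p-1)}we_1'.\]
By Lemma \ref{lem-f2}(ii), the last vector is zero unless $(r_0,r_1)=(1,0)$, in which case it is a multiple of $e_1'$. By \eqref{eq-eta}, in all cases $S_0\Pi\zeta\in\Omega^{K_1}+\F\,\Pi\eta_1\subset L$.
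\end{proof}

\subsubsection{Conclusion}

\begin{theorem}\label{thm-ii}
If $f=2$ and $\rho$ is irreducible, some supersingular representation associated with $D(\rho,r)$ has $K_1$-invariants strictly larger than $D_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-rel} and Lemmas \ref{lem-v} and \ref{lem-zeta}, there is $l\in\langle K\cdot\Pi C\rangle$ such that
\[z=S_{p-1-r_0}\Pi v-\mu S_0\Pi\xi-l\in\pi^{K_1}.\]
Put $B=\Omega^{I_1}+C+\Pi C+\F\xi+\F\,\Pi\xi$ and $M=B+\F v$. By Lemma \ref{lem-xi}, $B$ is stable under $N$. By \eqref{eq-v}, $M$ is stable under $I$.

We claim that $v\notin B$. The characters of $\xi$ and $\Pi\xi$ differ from $\chi_4$, so otherwise $v$ would lie in $\Omega^{I_1}+C+\Pi C$. The group $U^+$ fixes $\Omega^{I_1}+\Pi C$, so applying $Y_1^n$ would give $e_3\in V_1+V_3+V_4$. This is false, since that representation has socle $\sigma_2\oplus\sigma_4\oplus\sigma_1$.

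As $\Ind\chi_4^s$ has socle $\sigma_4$, it embeds in $\Omega$. Let $h\in\Omega^{I_1}$ be the image of its generator $e$. By Lemma \ref{lem-PS}, the vector $S_{p-1-r_0}h$ is fixed by $K_1$ and generates a nonsplit extension of $\sigma_1$ by $\sigma_4$. It does not lie in $D_0$, where $\sigma_1$ occurs only in the socle.

Define $\theta:M\to\Omega$ by $\theta=\Pi$ on $B$ and $\theta(v)=\Pi v+h$. This map is twisted, because $h$ has character $\chi_4^s$. Also $\theta(v)\notin M$: otherwise $\Pi v\in B+\F v$, hence $\Pi v\in B$ because $\chi_4^s\neq\chi_4$, and so $v\in B$. Thus Lemma \ref{lem-change} applies. Put $\pi'=\pi(\Omega^\theta)$.

The action of $\Pi$ is unchanged on $C$, which contains $\eta_4$, and on $\xi$. So $\pi'$ contains $l$, $\xi$ and $\Pi\xi$. It also contains $\Pi v+h$. Therefore
\[z+S_{p-1-r_0}h\in\pi'^{K_1}.\]
The vectors $z$ and $z+S_{p-1-r_0}h$ cannot both lie in $D_0$. Hence $\pi^{K_1}$ or $\pi'^{K_1}$ strictly contains $D_0$. Both $\pi$ and $\pi'$ are supersingular and associated with $D(\rho,r)$ by Theorem \ref{thm-BP}.
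\end{proof}

\end{document}
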